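\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dr}{\Delta\rho}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Entropy Production in Persistent Random Walks with Arbitrary Flight Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a one-dimensional persistent random walk whose flights have an arbitrary length distribution with finite mean. The walk is realized as a reversible multi-baker map and is driven by particle reservoirs at the ends of a chain of length $L$. We show that the total entropy production is asymptotically independent of the coarse graining, up to partitions that resolve $L$ past steps, if and only if the flight length is in the domain of attraction of the normal law. The local rate then has its thermodynamic form, even when the diffusion coefficient is infinite. For superdiffusive L\'evy walks we compute the continuum limit of the entropy production at every resolution. It has three plateaus, with different profiles and different totals, and only the coarsest is the product of a flux and a force.
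\end{abstract}
\maketitle

\section{Introduction}

The microscopic meaning of the entropy production of irreversible thermodynamics is an old problem of statistical mechanics. A volume-preserving dynamics conserves the Gibbs entropy. One therefore averages the phase space density over the sets of a partition, and identifies the entropy production with the information that the dynamics carries below the scale of these sets. Since the observer chooses the partition, this identification describes the system itself only if the result is insensitive to that choice. Three questions arise:
\begin{enumerate}
\item Which property of the dynamics makes the entropy production independent of the partition?
\item How fine can the partition be made before this independence is lost?
\item When it is lost, what replaces the thermodynamic formula?
\end{enumerate}

Tasaki and Gaspard \cite{TG} constructed the stationary state of a multi-baker chain between two reservoirs. Gaspard \cite{G97} showed that its coarse-grained entropy production has the thermodynamic value, to leading order in the gradient and at any fixed resolution. Vollmer, T\'el and Breymann \cite{VTB} reached a similar conclusion with another scheme. Gilbert and Dorfman \cite{GD99} expressed the production as the difference of the entropies at two levels of resolution, and observed that in a finite chain it eventually falls to zero as the partition is refined. In Ref.~\cite{GD00} they treated the persistent random walk, which reverses its velocity with a fixed probability at each step. They again found the thermodynamic value, with a correction that grows linearly with the resolution parameter.

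The method was later extended to periodic Lorentz gases and to tracer diffusion, for relaxation to equilibrium by Dorfman, Gaspard and Gilbert \cite{DGG}, and for stationary states by Barra, Gaspard and Gilbert \cite{BGG}. These derivations require a finite diffusion coefficient, and they keep the partition fixed while the gradient goes to zero. Rondoni and Cohen \cite{RC} have questioned how far the agreement with thermodynamics is intrinsic.

A separate literature deals with walks that make long flights. The density profile and the current of a L\'evy walk between reservoirs were obtained by Dhar, Saito and Derrida \cite{DSD}, following Refs.~\cite{Bul,LP}. Scaling limits of general persistent walks were proved by C\'enac {\it et al.}\ \cite{CLLO}. Entropy production has been studied for fractional diffusion equations \cite{Li}, and as a means of deriving a fractional Fick law \cite{BO}. To our knowledge, the dependence of the Gibbs entropy production on the coarse graining has not been determined for any superdiffusive dynamics.

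In this paper we answer the three questions for persistent walks with independent flights of finite mean, a class that contains the model of Ref.~\cite{GD00}. Independence of the coarse graining, up to a resolution of $L$ steps, turns out to be equivalent to the central limit theorem for the flights. When that theorem holds, the thermodynamic formula is valid exactly as long as the number of resolved past steps is small compared to the relaxation time of the chain. For L\'evy walks the entropy production depends on the partition at leading order, and we give this dependence explicitly. The reservoir densities need not be close to each other.

Section~\ref{phen} compares two phenomenological expressions of the entropy production. The model is defined in Sec.~\ref{def} and its stationary state is obtained in Sec.~\ref{stat}. Section~\ref{symb} describes the partitions, and Sec.~\ref{ent} gives exact formulas for the entropy production in a finite chain. The three main results are stated and proved in Sec.~\ref{cont}, and discussed in Sec.~\ref{disc}.

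\section{Phenomenological approach}\label{phen}

Let a density be held at $\rho_->0$ for $x\le0$ and at $\rho_+=\rho_-+\Dr>\rho_-$ for $x\ge1$, and let it obey $\partial_t\rho=\cL\rho$ in between. For normal diffusion, to which we assign the index $\alpha=2$, we take $\cL=\partial_x^2$. For superdiffusion of index $1<\alpha<2$,
\begin{equation}
\cL\varphi(x)=\alpha\int_0^\infty\frac{\varphi(x+w)+\varphi(x-w)-2\varphi(x)}{w^{1+\alpha}}\,dw .
\end{equation}
Let $X$ be the L\'evy process generated by $\cL$, and $P_\tau$ the symmetric semigroup of $X$ killed on leaving $(0,1)$. We put $P_\infty=0$. The probability that $X$, started at $x$, leaves the interval on the right is \cite{BGR}
\begin{equation}\label{theta}
\theta(x)=\frac{\Gamma(\alpha)}{\Gamma(\alpha/2)^2}\int_0^x[y(1-y)]^{\alpha/2-1}dy ,
\end{equation}
with $\theta=0$ for $x\le0$ and $\theta=1$ for $x\ge1$. From now on $\rho=\rho_-+\theta\Dr$ denotes the stationary profile. It is H\"older continuous with exponent $\alpha/2$, and inside the interval it is smooth and satisfies $\cL\rho=0$. It carries a current of magnitude $c_\alpha\Dr$, where $c_2=1$ and, for $\alpha<2$,
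\begin{equation}\label{calpha}
c_\alpha=\frac{\Gamma(\alpha)\Gamma(1-\alpha/2)}{(\alpha-1)\Gamma(\alpha/2)} .
\end{equation}

The entropy density is $-h(\rho)$, with $h(a)=a\log a-a$. We will often use
\begin{equation}
B(a,b)=h(a)-h(b)-h'(b)(a-b),
\end{equation}
which lies between $(a-b)^2/2\rho_+$ and $(a-b)^2/2\rho_-$ for $a,b\in[\rho_-,\rho_+]$. For a random variable $Y$ with values in this interval,
\begin{equation}\label{jensen}
\E h(Y)-h(\E Y)=\min_c\E B(Y,c),
\end{equation}
and the minimum is attained at $c=\E Y$.

There are two natural ways to write an entropy balance. If entropy is transported with the local particle current, the source is the product of the flux and the force,
\begin{equation}\label{sF}
s_{\rm F}=c_\alpha\Dr\,\rho'/\rho .
\end{equation}
If instead entropy is transported by $\cL$, the source is $s_{\rm N}=\cL h(\rho)-h'(\rho)\cL\rho$. For $\alpha=2$ both equal $\rho'^2/\rho$. For $\alpha<2$ the second one is nonlocal,
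\begin{equation}\label{sN}
s_{\rm N}(x)=\alpha\int_{-\infty}^{\infty}\frac{B(\rho(y),\rho(x))}{|x-y|^{1+\alpha}}\,dy .
\end{equation}
We will find that the same deterministic system produces both, depending on the partition.

\section{Persistent Random Walk -- Definitions}\label{def}

A particle on $\mathbb Z$ takes steps $v_t=x_t-x_{t-1}=\pm1$. A flight is a maximal run of equal steps, and there is a reversal at time $t$ if $v_{t+1}=-v_t$. The flight lengths are independent copies of a positive integer variable $\xi$. We assume throughout that $\xi$ is not constant and has a finite mean $m$, and we write
\begin{equation}
\psi_r={\rm Prob}(\xi=r),\qquad \Psi_r={\rm Prob}(\xi\ge r).
\end{equation}
The walk of Ref.~\cite{GD00} is the case $\psi_r=qp^{r-1}$, $p+q=1$.

Let $\nu$ be the stationary law of $\omega=(v_t)_{t\in\mathbb Z}$. Under $\nu$, the flight containing $v_1$ has direction $v$, with $a\ge0$ steps before time 0 and $r\ge1$ steps after it, with probability $\psi_{a+r}/2m$. The other flights are independent copies of $\xi$. The deterministic dynamics is
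\begin{equation}
M\big(n,(v_t)\big)=\big(n+v_1,(v_{t+1})\big).
\end{equation}
This is a multi-baker map. Indeed, the pair $(v,a)$ evolves as a stationary Markov chain. Assign to each of its states a rectangle of area $\Psi_{a+1}/2m$. Cut it into vertical strips according to the probabilities of the next state, and into horizontal strips according to those of the previous state. Mapping each vertical strip affinely onto the corresponding horizontal strip, in the cell $n+v$, preserves area and reproduces $M$. The involution $v_t\mapsto-v_{1-t}$ preserves $\nu$ and conjugates $M$ to $M^{-1}$, so the map is reversible.

Two classes of flights will be needed. We call $\xi$ {\it normal} if it is in the domain of attraction of the normal law. With $V(L)=\E[\xi^2;\xi\le L]$, this is equivalent to $L^2\Psi_{L+1}=o(V(L))$. It implies that $V$ is slowly varying and that
\begin{equation}\label{feller}
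L\,\E[\xi;\xi>\eps L]=o(V(L))\quad\hbox{for every }\eps>0
\end{equation}
(Ref.~\cite{Feller}, Secs.~VIII.9 and XVII.5). We then set
\begin{equation}
\alpha=2,\qquad D_L=\frac{V(L)-m^2}{2m},\qquad T_L=\frac{L^2}{D_L}.
\end{equation}
Note that $D_L$ is of the order of $V(L)$. If the variance is finite, $D_L$ tends to $D={\rm Var}\,\xi/2m$, which is $p/2q$ for the walk of Ref.~\cite{GD00}.

We call $\xi$ {\it stable} if $\Psi_r$ is regularly varying with index $-\alpha$, $1<\alpha<2$, and we then set $T_L=2m/\Psi_L$. By Karamata's theorem \cite{Feller},
\begin{equation}\label{karamata}
\E(\xi-r)^+\sim\frac{r\Psi_r}{\alpha-1},\qquad \sum_{r\le L}r\Psi_r\sim\frac{L^2\Psi_L}{2-\alpha},\qquad V(L)\sim\frac{\alpha L^2\Psi_L}{2-\alpha}.
\end{equation}
In both classes $T_L$ is the relaxation time of a chain of length $L$, and $T_L\gg L$.

The turning points $Z_i=\xi_1-\xi_2+\cdots\pm\xi_i$ are, up to a bounded term, the difference of two independent sums of centered independent variables. Skorokhod's functional limit theorem \cite{Sk} applies to each sum, and the two limits have no common jumps. Thus $Z_{\lfloor tT_L/m\rfloor}/L$ converges in law to $X_t$ in the Skorokhod topology (see also Ref.~\cite{CLLO}). The number of flights in a time $tT_L$ is asymptotic to $tT_L/m$, and the path is monotone between turning points. Moreover $X$ has no fixed discontinuities, and leaves $[0,1]$ as soon as it leaves $(0,1)$. Hence the exit time, the exit side and the position at a given time converge jointly. In particular, suppose that the walk starts at a reversal, with $x_0/L\to y\in[0,1]$, and that $k/T_L\to\tau\in[0,\infty]$. Then
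\begin{equation}\label{ip}
\E\big[\varphi(x_k/L);\,0<x_t<L\hbox{ for }0\le t\le k\big]\to P_\tau\varphi(y).
\end{equation}
Here and below, $\varphi$ is a smooth function with compact support in $(0,1)$. The function $P_\tau\varphi$, extended by zero, is continuous on the line. The letter $C$ denotes constants that depend only on $\rho_\pm$, $\varphi$ and the law of $\xi$.

\section{Stationary State under Flux Boundary Conditions}\label{stat}

The sites $n\le0$ and $n\ge L$ are reservoirs, in which the density with respect to $\nu$ is $\rho_-$ and $\rho_+$ respectively. Almost every backward trajectory reaches a reservoir. As in Ref.~\cite{TG}, the stationary density $f(n,\omega)$ equals $\rho_-$ or $\rho_+$ according to the reservoir that is reached first. It satisfies $f=f\circ M^{-1}$ for $0<n<L$, and it is nondecreasing in $n$.

Let $u^v(y)=\E[f(y)\,|\,v_0=-v,\,v_1=v]$ be the mean density of the particles that start a flight at $y$ in the direction $v$. Going back by one flight gives
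\begin{equation}\label{harm}
u^v(y)=\E\,u^{-v}(y+v\xi),\qquad 0<y<L .
\end{equation}
Monotonicity implies $u^+\ge u^-$ and
\begin{equation}\label{tv}
\sum_{0<y<L}|u^v(y+a)-u^v(y)|\le\min(|a|,L)\,\Dr .
\end{equation}
For normal or stable flights, the convergence of the exit side and the monotonicity give
\begin{equation}\label{profile}
\delta_L\equiv\sup_{v,y}|u^v(y)-\rho(y/L)|\to0 .
\end{equation}

The current flows to the left, and is the same across every bond $0\le n<L$. Its magnitude is
\begin{align}
j&=\E[f(n+1);v_1=-1]-\E[f(n);v_1=1]\nonumber\\
&=\frac1{2m}\sum_{a\ge1}\Psi_a\,[u^-(n+a)-u^+(n+1-a)].\label{j}
\end{align}
It is positive, since a particle can cross the chain by alternating long and short flights. Summing Eq.~(\ref{j}) over $n$, we obtain
\begin{equation}\label{jsum}
2mLj=\sum_{a\ge1}\Psi_aw_a-m\Lambda ,
\end{equation}
where
\begin{align}
w_a&=\Dr+\sum_{y=1}^{a-1}\big[\rho_+-u^-(y)+u^+(L-y)-\rho_-\big],\\
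\Lambda&=\sum_y[u^+(y)-u^-(y)]=\E\sum_{y=1}^{\xi}[\rho_+-u^-(y)].\label{Lambda}
\end{align}
The last equality follows from Eq.~(\ref{harm}). We have $0\le\Lambda\le m\Dr$ and $0\le w_a\le2\Dr\min(a,L)$. For any law of $\xi$, therefore,
\begin{equation}\label{jbound}
j\le CU(L)/L,\qquad U(L)=\sum_a\Psi_a\min(a,L)\le\E[\xi\min(\xi,L)],
\end{equation}
and $j\to0$ because $m$ is finite.

For normal flights, $w_a=(2a-1)\Dr\,[1+O(\eps+\delta_L)]$ when $a\le\eps L$, and $\sum_{a\le\eps L}(2a-1)\Psi_a\sim V(L)$. The remaining terms are $o(V(L))$ by Eq.~(\ref{feller}), and $\Lambda\to m\Dr$ by dominated convergence. Hence $2mLj\sim[V(L)-m^2]\Dr$.

For stable flights, $w_a/L\to2\Dr\int_0^{w}(1-\theta)$ when $a/L\to w$. Equation~(\ref{karamata}) controls the small and large values of $a/L$, so that
\[
\frac{2mj}{L\Psi_L}\to2\Dr\int_0^\infty\frac{dw}{w^{\alpha}}\int_0^w[1-\theta(y)]\,dy=\frac{2\Dr}{(\alpha-1)(2-\alpha)}\int_0^1y^{2-\alpha}\theta'(y)\,dy=c_\alpha\Dr .
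\]
In both cases
\begin{equation}\label{fick}
j\sim c_\alpha\Dr\,L/T_L .
\end{equation}
For $\alpha<2$, Eqs.~(\ref{profile}) and (\ref{fick}) are the lattice versions of results of Ref.~\cite{DSD}.

\section{Symbolic Dynamics}\label{symb}

The $(l,k)$-partition of a cell consists of the cylinder sets on which the word $v_{1-k},\ldots,v_l$ is fixed. It resolves $l$ future steps and $k$ past steps. Up to the labelling of the indices, these are the partitions by velocity and scattering events used in Ref.~\cite{GD00}. We allow $l=\infty$, which corresponds to the coarse graining along unstable fibers of Goldstein and Penrose \cite{GP}.

The coarse-grained density $F_{l,k}(n)$ is the conditional expectation of $f(n)$ with respect to this partition. Since $M$ maps the $(l,k)$-partition onto the $(l-1,k+1)$-partition,
\begin{equation}\label{shift}
F_{l-1,k+1}=F_{l,k}\circ M^{-1}\qquad(0<n<L,\ l\ge1).
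\end{equation}

Consider the set on which $v_1=v$ and this flight has $r$ steps left. Its volume is $\Psi_r/2m$. On this set, for $0<y<L$, the density $F_{\infty,0}(y)$ equals
\begin{equation}\label{g}
g^v_r(y)=\E\big[u^v\big(y-v(\xi-r)\big)\,\big|\,\xi\ge r\big].
\end{equation}
We use Eq.~(\ref{g}) as a definition for all $y$, and omit terms of zero weight from all sums. When $y$ lies in the {\it upstream} reservoir, that is, $y\le0$ for $v=1$ or $y\ge L$ for $v=-1$, $g^v_r(y)$ is the density of that reservoir.

Resolving one more past step splits this set in two, according to whether or not the flight began at $y$. The two values of $F_{\infty,1}(y)$ are $u^v(y)$ and $g^v_{r+1}(y-v)$, and
\begin{equation}\label{rec}
\Psi_r\,g^v_r(y)=\psi_r\,u^v(y)+\Psi_{r+1}\,g^v_{r+1}(y-v).
\end{equation}

Two further properties relate the different resolutions.

(a) The $(\infty,k)$-partition determines the positions $x_{-k},\ldots,x_0$. If one of them is in a reservoir, then $F_{\infty,k}=F_{\infty,k+1}=f$. Otherwise $F_{\infty,k+i}=F_{\infty,i}\circ M^{-k}$ for $i=0,1$.

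(b) If the word $v_{1-k},\ldots,v_l$ contains a reversal, the steps before it and after it are conditionally independent given the word, so that $F_{l,k}=F_{\infty,k}$. Otherwise all its letters equal some $v$. The flight then has $r\ge l+k$ steps left at time $-k$, with weight $\Psi_r/2m$, and $F_{\infty,k}(n)=g^v_r(n-vk)$.

\section{$(l,k)$-entropy and entropy production rate}\label{ent}

The entropy of a cell is $S_{l,k}(n)=-\E h(F_{l,k}(n))$. Following Refs.~\cite{G97,GD99,DGG}, the entropy production rate is the difference between the entropies with respect to a partition and to its image,
\begin{equation}\label{sigma}
\sigma_{l,k}(n)=S_{l,k}(n)-S_{l-1,k+1}(n),\qquad 1\le l\le\infty,\quad k\ge0 .
\end{equation}
For geometric flights and $k\ge1$, the entropy does not depend on $l$, and Eq.~(\ref{sigma}) is the rate computed in Ref.~\cite{GD00}. The identities of this section hold for any $L$ and any law of $\xi$.

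By Eq.~(\ref{shift}), $\sigma_{l,k}(n)=\Phi(n-1)-\Phi(n)$, where
\begin{equation}\label{flux}
\Phi(n)=\E[h(F_{l,k}(n));v_1=1]-\E[h(F_{l,k}(n+1));v_1=-1].
\end{equation}
Write $h$ as its tangent at $\rho_-$ plus $B$ in $\Phi(0)$, and likewise at $\rho_+$ in $\Phi(L-1)$. Using Eq.~(\ref{j}), we find the total production
\begin{equation}\label{total}
\Sigma_{l,k}\equiv\sum_{0<n<L}\sigma_{l,k}(n)=j\log\frac{\rho_+}{\rho_-}-W_{l,k},
\end{equation}
where
\begin{equation}\label{W}
W_{l,k}=\E[B(F_{l,k}(1),\rho_-);v_1=-1]+\E[B(F_{l,k}(L-1),\rho_+);v_1=1].
\end{equation}
This is the information that the outgoing particles carry into the reservoirs. It is nonnegative and, by Jensen's inequality, nondecreasing in $l$ and $k$.

For the coarsest partition $(1,0)$, the two densities in Eq.~(\ref{flux}) are numbers that differ by $2j$. Hence
\begin{equation}\label{coarse}
\Phi(n)=-j\log\zeta_n,\qquad W_{1,0}=O(j^2),
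\end{equation}
where $\zeta_n$ lies between these two numbers.

For the partition $(\infty,0)$, the splitting (\ref{rec}) gives $\sigma_{\infty,0}(y)=\sum_{v,r}e^v(y,r)$, with
\begin{equation}\label{e}
2m\,e^v(y,r)=\psi_rh(u^v(y))+\Psi_{r+1}h(g^v_{r+1}(y-v))-\Psi_rh(g^v_r(y)).
\end{equation}
Equation~(\ref{jensen}), with the trial value $c=g^v_{r+1}(y-v)$, shows that
\begin{equation}\label{ebound}
0\le e^v(y,r)\le C\psi_r .
\end{equation}

For $(\infty,k)$ we use property (a) and the stationarity of $\nu$. The path that leads from $x_{-k}$ to $n$ is a function of the steps after time $-k$, and we may condition on these steps. The result is
\begin{equation}\label{prop}
\sigma_{\infty,k}(n)=\sum_{0<y<L}\,\sum_{v,r}e^v(y,r)\,{\rm Prob}_{y,v,r}\big(x_k=n,\ 0<x_t<L\hbox{ for }0\le t\le k\big).
\end{equation}
Here the walk starts at $y$, makes $r$ steps in the direction $v$, and then reverses. Thus the entropy that would be produced at $y$ is recorded $k$ steps later, wherever the particle then is.

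Finally, property (b) and Eq.~(\ref{jensen}) give $S_{l,k}(n)-S_{\infty,k}(n)=\sum_vR^v_{l+k}(n-vk)$ whenever $l+k\ge1$, where
\begin{equation}\label{R}
R^v_N(y)=\frac1{2m}\min_c\sum_{r\ge N}\Psi_r\,B(g^v_r(y),c).
\end{equation}
This vanishes for $N=\infty$ and for $y$ upstream. With $N=l+k$ we arrive at
\begin{equation}\label{decomp}
\sigma_{l,k}(n)=\sigma_{\infty,k}(n)+\sum_{v=\pm1}\big[R^v_N(n-vk)-R^v_N(n-vk-v)\big].
\end{equation}

\section{Continuum limit}\label{cont}

We first state the results. All limits are for $L\to\infty$ at fixed $\rho_\pm$.

\medskip
\noindent{\bf Result 1.} {\it For every nonconstant $\xi$ with finite mean, $\Sigma_{1,0}\sim j\log(\rho_+/\rho_-)$, and the following are equivalent: {\rm(i)} $\xi$ is normal; {\rm(ii)} $\Sigma_{l,k}/\Sigma_{1,0}\to1$ uniformly in $1\le l\le\infty$ and $0\le k\le L$; {\rm(iii)} $\Sigma_{1,L}/\Sigma_{1,0}\to1$.}
\medskip

To describe the local rate for $\alpha<2$, we need the continuum versions of $g$, $e$ and $R$,
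\begin{align}
\gamma^v(y,r)&=\alpha r^\alpha\int_0^\infty\frac{\rho(y-va)}{(r+a)^{1+\alpha}}\,da,\\
\eta^v(y,r)&=\alpha r^{-1-\alpha}B\big(\rho(y),\gamma^v(y,r)\big),\\
Q^v_\mu(y)&=\min_c\int_\mu^\infty r^{-\alpha}B\big(\gamma^v(y,r),c\big)\,dr,\qquad Q^v_\infty=0,
\end{align}
and the family of profiles
\begin{equation}\label{skappa}
s_\kappa(x)=\sum_{v=\pm1}\int_0^\infty\eta^v\big(x-v\min(r,\kappa),r\big)\,dr,\qquad0<x<1 .
\end{equation}

\noindent{\bf Result 2.} {\it Let $\xi$ be normal or stable. Let $l$ and $k$ depend on $L$, with $l/L\to\lambda$, $k/L\to\kappa$ and $k/T_L\to\tau$, the limits being in $[0,\infty]$. Then, for every test function $\varphi$,
\begin{equation}\label{main}
\langle\varphi,\sigma_{l,k}\rangle\equiv\frac{T_L}{L}\sum_n\varphi(n/L)\,\sigma_{l,k}(n)\to\int_0^1\varphi\,s\,dx,
\end{equation}
where
\begin{equation}\label{limit}
s=\begin{cases}
P_\tau s_{\rm F},&\alpha=2,\\
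s_\kappa(x)+\sum_vv\,\partial_xQ^v_{\lambda+\kappa}(x-v\kappa),&\alpha<2,\ \kappa<1,\\
P_\tau s_{\rm N},&\alpha<2,\ \kappa\ge1,
\end{cases}
\end{equation}
and the derivative is taken in the sense of distributions. For $\alpha<2$ there are three plateaus,
\begin{equation}\label{plateaus}
s=\begin{cases}
s_{\rm F},&l,k\ll L,\\
s_0,&k\ll L\ll l,\\
s_{\rm N},&L\le k\ll T_L,
\end{cases}
\qquad\hbox{and}\qquad\int_0^1s_{\rm F}>\int_0^1s_0>\int_0^1s_{\rm N}>0 .
\end{equation}}

Every sequence of resolutions has a subsequence to which this applies. When the variance is finite, no spatial averaging is needed.

\medskip
\noindent{\bf Result 3.} {\it Suppose that $\E\xi^2<\infty$ and that the differences between possible values of $\xi$ have greatest common divisor one. If $n/L\to x\in(0,1)$ and $k/T_L\to\tau$, then $T_L\sigma_{l,k}(n)\to P_\tau s_{\rm F}(x)$, for any choice of $l$. In particular, for $k=o(L^2)$,
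\begin{equation}
\sigma_{l,k}(n)\sim D\,\frac{(\Dr/L)^2}{\rho(n/L)} .
\end{equation}}

We prove Result 2 first, treating the two terms of Eq.~(\ref{decomp}) separately.

\medskip
{\it The coarsest partition.} On the set $v_1=v$, $F_{1,0}(n)$ is the average of $u^v(n-va)$ over $a$, with weights $\Psi_{a+1}/m$. By Eq.~(\ref{profile}), $\zeta_n-\rho(n/L)\to0$ uniformly. Summation by parts and Eqs.~(\ref{fick}) and (\ref{coarse}) then give
\begin{equation}\label{s10}
\langle\varphi,\sigma_{1,0}\rangle\to-c_\alpha\Dr\int\varphi'\log\rho=\int\varphi\,s_{\rm F}.
\end{equation}

{\it The terms involving $R$.} Their contribution to $\langle\varphi,\sigma_{l,k}\rangle$ is
\begin{equation}\label{Rterm}
\frac{T_L}{L}\sum_{v,n}\Big[\varphi\Big(\frac nL\Big)-\varphi\Big(\frac{n+v}L\Big)\Big]R^v_N(n-vk).
\end{equation}

For normal flights, take $c=u^v(y)$ in Eq.~(\ref{R}). Jensen's inequality gives, for all $N$,
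\[
R^v_N(y)\le C\sum_{a\ge0}\Psi_{a+1}\,[u^v(y-va)-u^v(y)]^2 .
\]
For $a\le\eps L$ the bracket is at most $\eps\Dr+2\delta_L$ in absolute value. With Eq.~(\ref{tv}),
\[
\sum_{0<y<L}R^v_N(y)\le C(\eps+\delta_L)U(L)+CL\,\E[\xi;\xi>\eps L].
\]
By Eqs.~(\ref{feller}) and (\ref{jbound}), $U(L)=O(D_L)$ and the last term is $o(D_L)$. Since $\eps$ is arbitrary, the sum is $o(D_L)$. The expression (\ref{Rterm}) therefore tends to zero, uniformly in $l$ and $k$.

For stable flights with $\kappa\ge1$, the site $n-vk$ is upstream for all the relevant $n$ once $L$ is large, and (\ref{Rterm}) vanishes. For $\kappa<1$ we claim that, with $\mu=\lambda+\kappa$,
\begin{equation}\label{RQ}
(T_L/L)\,R^v_N(\lfloor yL\rfloor)\to Q^v_\mu(y)\quad\hbox{in }L^1(0,1).
\end{equation}
Regular variation and Eq.~(\ref{profile}) imply that $g^v_r(y)-\gamma^v(y/L,r/L)\to0$, uniformly in $y$ and for $r/L$ in compact subsets of $(0,\infty)$. Large values of $r/L$ are controlled by Eq.~(\ref{karamata}). This proves the claim for $\mu>0$, with uniform convergence.

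For $\mu=0$, the H\"older continuity of $\rho$ gives $|\gamma^v(y,r)-\rho(y)|\le Cr^{\alpha/2}$. The integral defining $Q^v_0$ is thus finite only for $c=\rho(y)$, and $Q^v_0$ is continuous by dominated convergence. As $\eps\downarrow0$, $Q^v_\eps$ increases to $Q^v_0$, because the minimum is taken over a compact interval. Keeping only the terms $r\ge\eps L$ in Eq.~(\ref{R}) gives the lower bound $Q^v_\eps-o(1)$. For the upper bound we take $c=u^v(y)$. The terms $r\ge\eps L$ then contribute at most $Q^v_0+o(1)$. By Eqs.~(\ref{tv}) and (\ref{karamata}), the other terms have an $L^1$ norm at most
\[
\frac{C}{L^2\Psi_L}\sum_{r<\eps L}\E(\xi-r)^+\le C\eps^{2-\alpha}+o(1).
\]
This proves Eq.~(\ref{RQ}). Hence (\ref{Rterm}) converges to $-\sum_vv\int\varphi'(x)Q^v_\mu(x-v\kappa)\,dx$, which is the derivative term in Eq.~(\ref{limit}).

\medskip
{\it The partition $(\infty,0)$.} Let $\cE_L$ be the measure that gives the weight $(T_L/L)e^v(y,r)$ to the point $(v,y/L,r/L)$, for $0<y<L$. Its mass is bounded, by Eqs.~(\ref{fick}) and (\ref{total}). By Eq.~(\ref{ebound}), the mass beyond $r=KL$ is at most $CT_L\Psi_{\lceil KL\rceil}$. This bound tends to zero for normal flights and to $CK^{-\alpha}$ for stable flights. The measures are therefore tight. Let $\cE$ be any weak limit point, on $\{\pm1\}\times[0,1]\times[0,\infty)$.

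For normal flights, $\cE$ is concentrated on $r=0$. We have just seen that $\langle\varphi,\sigma_{\infty,0}-\sigma_{1,0}\rangle\to0$. By Eq.~(\ref{s10}), the marginal of $\cE$ on $0<y<1$ is $s_{\rm F}(y)\,dy$.

For stable flights, Eqs.~(\ref{jensen}) and (\ref{rec}) give
\[
2m\,e^v(y,r)=\psi_r\,B\big(u^v(y),g^v_r(y)\big)+O(\psi_r^2/\Psi_{r+1}),
\]
and $\psi_r/\Psi_{r+1}\to0$ by regular variation. The measure with weights $\psi_r/\Psi_L$ at $r/L$ converges to $\alpha r^{-1-\alpha}dr$ on $r>0$. Hence $\cE=\eta^v(y,r)\,dy\,dr$ on $r>0$.

It remains to exclude a contribution of the short flights, which would appear as mass at $r=0$. We do so by computing the distribution of the end point $z=y+vr$ in two ways. For $0<z<1$, let
\[
G(r)=\min_c\ \alpha\int_r^\infty B(\rho(z-vw),c)\,w^{-1-\alpha}dw .
\]
The minimum is at $c=\gamma^v(z-vr,r)$, so that $-G'(r)=\eta^v(z-vr,r)$. Replacing this $c$ by $\rho(z)$ changes the expression by $r^{-\alpha}B(c,\rho(z))=O(r^{2-\alpha})$, since $\rho$ is smooth at $z$. Letting $r\to0$ and summing over $v$, we get
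\begin{equation}\label{s1}
\sum_v\int_0^\infty\eta^v(z-vr,r)\,dr=s_{\rm N}(z).
\end{equation}
Since $\eta^v$ vanishes upstream, this also shows that $s_\kappa=s_{\rm N}$ for $\kappa\ge1$.

On the lattice, the sum of Eq.~(\ref{e}) over $r$ at fixed end point telescopes. For $0<z<L$, Eq.~(\ref{harm}) gives $g^v_1(z-v)=u^{-v}(z)$, and therefore
\[
2m\sum_re^v(z-vr,r)=\E h\big(u^v(z-v\xi)\big)-h\big(u^{-v}(z)\big).
\]
It follows that
\begin{equation}\label{endpoint}
\int\varphi(y+vr)\,d\cE_L=\frac1{L\Psi_L}\sum_{v}\sum_{y\in\mathbb Z}h(u^v(y))\,\E\Big[\varphi\Big(\frac{y+v\xi}L\Big)-\varphi\Big(\frac yL\Big)\Big].
\end{equation}
By Eq.~(\ref{Lambda}), replacing $u^-$ by $u^+$ causes an error of at most $C\Lambda/L^2\Psi_L$, which tends to zero. The right-hand side then becomes $\E H_L(\xi/L)/\Psi_L$, where
\[
H_L(w)=\frac1L\sum_yh(u^+(y))\big[\varphi(y/L+w)+\varphi(y/L-w)-2\varphi(y/L)\big].
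\]
We have $|H_L(w)|\le C\min(w^2,1)$, and $H_L$ converges uniformly to the corresponding integral. By Eq.~(\ref{karamata}), the limit of (\ref{endpoint}) is
\[
\int h(\rho)\,\cL\varphi=\int\varphi\,\cL h(\rho)=\int\varphi\,s_{\rm N}.
\]
According to Eq.~(\ref{s1}), the part $r>0$ of $\cE$ already accounts for this value. Thus $\cE$ has no mass on $\{r=0,\ 0<y<1\}$.

\medskip
{\it The partitions $(\infty,k)$.} By Eq.~(\ref{prop}), $\langle\varphi,\sigma_{\infty,k}\rangle=\int\Pi_L\,d\cE_L$. Here $\Pi_L$ is the expectation of $\varphi(x_k/L)$ on the event that the walk has not left the chain, under ${\rm Prob}_{y,v,r}$. Let $(y_L/L,r_L/L)\to(y,r)$. If $k\le r_L$, the walk is at $y_L+vk$. Otherwise it reaches $y_L+vr_L$ in a time $o(T_L)$, and either it has left the chain or Eq.~(\ref{ip}) applies from there. Since $\tau>0$ forces $\kappa=\infty$, in every case
\[
\Pi_L\to\Pi(v,y,r)=(P_\tau\varphi)\big(y+v\min(r,\kappa)\big).
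\]
The functions $\Pi_L$ are uniformly bounded, so $\int\Pi_L\,d\cE_L\to\int\Pi\,d\cE$ along the subsequence defining $\cE$. We have not determined $\cE$ at the points $r=0$, $y\in\{0,1\}$, but $\Pi$ vanishes there. The limit is thus $\int s_{\rm F}P_\tau\varphi$ for normal flights and $\int s_\kappa P_\tau\varphi$ for stable flights, whatever the subsequence. By the symmetry of $P_\tau$, this proves Eq.~(\ref{limit}).

\medskip
{\it The plateaus.} The limit for $\lambda=\kappa=0$ does not depend on the sequence of resolutions, so it is the one found in Eq.~(\ref{s10}). Hence
\[
s_{\rm F}=s_0+\partial_x(Q^+_0-Q^-_0).
\]
Since $Q_0^+(0)=Q_0^-(1)=0$, integration gives $\int s_{\rm F}-\int s_0=Q_0^+(1)+Q_0^-(0)>0$. The difference $\int s_0-\int s_{\rm N}$ is the integral of $\eta$ over the flights that start inside the interval and end outside it, which is also positive. This completes the proof of Result 2.

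\medskip
{\it Proof of Result 1.} The first statement follows from Eqs.~(\ref{total}) and (\ref{coarse}), because $j\to0$.

Assume (i). For $k\le L$, the monotonicity of $W$ gives
\[
\Sigma_{\infty,L}\le\Sigma_{l,k}\le j\log(\rho_+/\rho_-).
\]
Since $\sigma_{\infty,L}\ge0$, we have $(T_L/L)\Sigma_{\infty,L}\ge\langle\varphi,\sigma_{\infty,L}\rangle$ whenever $0\le\varphi\le1$. By Result 2 the right-hand side tends to $\int\varphi s_{\rm F}$, which can be made arbitrarily close to $\Dr\log(\rho_+/\rho_-)$. With Eq.~(\ref{fick}) this gives (ii), and (ii) contains (iii).

Assume (iii), so that $W_{1,L}=o(j)$. Let $A(L)=\sum_{r>L}\Psi_r$. The cylinder set $v_{1-L}=\cdots=v_1=1$ has volume $A(L)/2m$. At the site $L-1$, all its particles come directly from the left reservoir. Therefore
\[
W_{1,L}\ge B(\rho_-,\rho_+)\,A(L)/2m,
\]
and Eq.~(\ref{jbound}) gives $LA(L)=o(U(L))$. Since $L\Psi_{2L}\le A(L)$ and $U$ is nondecreasing, we also have $L^2\Psi_L=o(U(L))$. Then
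\[
U(L)\le\E[\xi\min(\xi,L)]=V(L)+LA(L)+L^2\Psi_{L+1}=V(L)+o(U(L)).
\]
Hence $U=O(V)$ and $L^2\Psi_{L+1}=o(V(L))$, which is (i).

\medskip
{\it Proof of Result 3.} We first show that the gradients $d^v(y)=L[u^v(y+1)-u^v(y)]$ are uniformly bounded, and tend to $\Dr$ when $y/L$ tends to a point of $(0,1)$.

Let $\xi'$ be an independent copy of $\xi$. For all $y<L$ we have $u^+(y)\le\E u^-(y+\xi')$. Inserting this in Eq.~(\ref{j}) and using the symmetry of $\xi'-\xi$, we find, for $0\le n<L$,
\[
2mj\ge\E\sum_{a=1}^{\xi}\big[u^-(n+a)-u^-(n+1-a+\xi')\big]=\E\sum_{b=1}^{(\xi'-\xi)^+}\big[u^-(n+b)-u^-(n+1-b)\big].
\]
All the terms of the last sum are nonnegative. Keeping only $b=1$ gives $0\le d^-\le CLj\le C$. The bound on $d^+$ follows by reflection.

Now let $n/L\to x\in(0,1)$, and take a subsequence along which $d^\pm(n+\cdot)$ converge pointwise. The limits are bounded and satisfy Eq.~(\ref{harm}) on all of $\mathbb Z$. They are thus harmonic for the irreducible walk with steps $\xi-\xi'$, hence constant \cite{Spitzer}, and the two constants have the same value $d$. Dominated convergence in Eq.~(\ref{j}) gives
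\[
2mLj\to d\sum_a\Psi_a(2a-1-m)=d\,{\rm Var}\,\xi .
\]
Comparison with Eq.~(\ref{fick}) shows that $d=\Dr$.

Next, Taylor's formula in Eq.~(\ref{e}) gives
\[
e^v(y,r)=\frac{\psi_r\Psi_{r+1}}{4m\Psi_r}\,\frac{[u^v(y)-g^v_{r+1}(y-v)]^2}{\zeta},
\]
where $\zeta$ lies between the two densities. Put $m_r=\E[\xi-r\,|\,\xi>r]$ and $b_r=\psi_r\Psi_{r+1}m_r^2/4m\Psi_r$. The gradient estimates show that $L^2e^v(y,r)\le Cb_r$ everywhere, and that $L^2e^v(y,r)\to b_rs_{\rm F}(x')$ when $y/L\to x'\in(0,1)$. Revealing successively whether $\xi=1,2,\ldots$ decomposes the variance as ${\rm Var}\,\xi=4m\sum_rb_r$. Thus $\sum_{v,r}b_r=D$.

At fixed $n$, $v$ and $r$, the sum over $y$ in Eq.~(\ref{prop}) is an expectation over the steps of the walk, with the path translated so as to end at $n$. Read backward and rescaled, this path converges to the Brownian motion $X$ started at $x$. Dominated convergence in $r$ then gives $L^2\sigma_{\infty,k}(n)\to DP_\tau s_{\rm F}(x)$.

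Finally we show that the differences of $R$ in Eq.~(\ref{decomp}) are $o(L^{-2})$. Let $y=n-vk$. Interpolate linearly between $g^v_r(y-v)$ and $g^v_r(y)$, and call $g_r$ the interpolated values and $\bar g$ their mean over $r\ge N$ with weights $\Psi_r$. The derivative of Eq.~(\ref{R}) along the interpolation is
\[
\frac1{2m}\sum_{r\ge N}\Psi_r\,(g_r-\bar g)\,\beta_r,\qquad\beta_r=\frac{g^v_r(y)-g^v_r(y-v)}{\zeta'_r},
\]
with $\zeta'_r$ between $g_r$ and $\bar g$. The gradient bound gives $|\beta_r|\le C/L$ and
\[
\sum_{r\ge N}\Psi_r|g_r-\bar g|\le\frac CL\sum_{r\ge N}\E(\xi-r)^+ ,
\]
where the series converges because $\E\xi^2<\infty$. Passing to subsequences, we may assume that $N\to\infty$ or that $N$ is constant. In the first case these bounds suffice. In the second case $y/L\to x$, and $L\beta_r\to v\Dr/\rho(x)$ for each $r$. This limit does not depend on $r$, and $\sum_{r\ge N}\Psi_r(g_r-\bar g)=0$. The derivative is therefore $o(L^{-2})$ by dominated convergence, which proves Result 3.

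\section{Discussion}\label{disc}

We have shown that, for persistent walks with independent flights of finite mean, the insensitivity of the entropy production to the coarse graining is equivalent to the central limit theorem. A finite diffusion coefficient is not required. For instance, if $\Psi_r\sim b/r^2$, the thermodynamic formula holds with $D_L\sim(b/m)\log L$. For normal flights it holds precisely when $k=o(T_L)$, since $P_\tau$ strictly lowers the integral of $s_{\rm F}$ for $\tau>0$.

Equation~(\ref{limit}) also explains the correction linear in $k$ found in Ref.~\cite{GD00}. In the units of that paper the leading term is $D/(n+1)$, with $D=p/2q$. Formally expanding the semigroup to first order adds
\[
Dk\,\partial_n^2\,\frac{D}{n+1}=\frac{p^2k}{2q^2(n+1)^3},
\]
which is the term obtained there. Its apparent divergence is the beginning of a crossover on the scale $k\sim L^2/D$.

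In a L\'evy walk, a finite fraction of the current is carried by flights of length comparable to $L$. The density on these flights differs from the local one by an amount of order unity, and the partition decides where that difference is counted as lost. If neither the past nor the future of a long flight is resolved, one finds the product of flux and force. If only its future is resolved, the entropy is produced where the flight starts, and one finds $s_0$. If its past is resolved, the entropy is produced where it ends, and one finds $s_{\rm N}$. Flights that end in a reservoir then produce no entropy in the chain. Each of these answers is stable over a range of resolutions that grows without bound with $L$. The observation of a plateau is therefore not enough to establish that an entropy production is intrinsic.

Our proofs rely on the independence of the flights, and for infinite variance they determine the rate only after averaging over a macroscopic region. The tail $\Psi_r\sim b/r^2$ is that of the free paths in the periodic Lorentz gas with infinite horizon \cite{Bleher}, where successive flights are correlated. Equations~(\ref{total}) and (\ref{W}) do not use independence, and they may provide a way to test whether the same criterion applies to that system.

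\begin{thebibliography}{99}
\bibitem{TG} S. Tasaki and P. Gaspard, J. Stat. Phys. {\bf 81}, 935 (1995).
\bibitem{G97} P. Gaspard, J. Stat. Phys. {\bf 88}, 1215 (1997).
\bibitem{VTB} J. Vollmer, T. T\'el, and W. Breymann, Phys. Rev. Lett. {\bf 79}, 2759 (1997).
\bibitem{GD99} T. Gilbert and J. R. Dorfman, J. Stat. Phys. {\bf 96}, 225 (1999); arXiv:chao-dyn/9804009.
\bibitem{GD00} T. Gilbert and J. R. Dorfman, Physica A {\bf 282}, 427 (2000); arXiv:nlin/0005063.
\bibitem{DGG} J. R. Dorfman, P. Gaspard, and T. Gilbert, Phys. Rev. E {\bf 66}, 026110 (2002); arXiv:nlin/0203046.
\bibitem{BGG} F. Barra, P. Gaspard, and T. Gilbert, Phys. Rev. E {\bf 80}, 021126 (2009); arXiv:0903.3476.
\bibitem{RC} L. Rondoni and E. G. D. Cohen, Nonlinearity {\bf 13}, 1905 (2000); arXiv:cond-mat/9908367.
\bibitem{DSD} A. Dhar, K. Saito, and B. Derrida, Phys. Rev. E {\bf 87}, 010103 (2013); arXiv:1207.1184.
\bibitem{Bul} S. V. Buldyrev {\it et al.}, Phys. Rev. E {\bf 64}, 041108 (2001).
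\bibitem{LP} S. Lepri and A. Politi, Phys. Rev. E {\bf 83}, 030107 (2011).
\bibitem{CLLO} P. C\'enac, A. Le Ny, B. de Loynes, and Y. Offret, {\it Persistent random walks. II. Functional scaling limits}, arXiv:1612.00238.
\bibitem{Li} X. Li, C. Essex, M. Davison, K. H. Hoffmann, and C. Schulzky, J. Non-Equilib. Thermodyn. {\bf 28}, 279 (2003).
\bibitem{BO} C. Bernardin and B. Oviedo Jimenez, {\it Fractional Fick's law for the boundary driven exclusion process with long jumps}, arXiv:1603.01234.
\bibitem{BGR} R. M. Blumenthal, R. K. Getoor, and D. B. Ray, Trans. Amer. Math. Soc. {\bf 99}, 540 (1961).
\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).
\bibitem{Sk} A. V. Skorokhod, Theory Probab. Appl. {\bf 2}, 138 (1957).
\bibitem{GP} S. Goldstein and O. Penrose, J. Stat. Phys. {\bf 24}, 325 (1981).
\bibitem{Spitzer} F. Spitzer, {\it Principles of Random Walk}, 2nd ed. (Springer, New York, 1976), Sec.~24.
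\bibitem{Bleher} P. M. Bleher, J. Stat. Phys. {\bf 66}, 315 (1992).
\end{thebibliography}
\end{document}
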